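\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\eps{{\varepsilon}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
  \newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[A Liouville theorem for one-dimensional NLS]{A large data Liouville theorem for one-dimensional non-linear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55}

\begin{abstract}
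We prove rigidity theorems for the focusing equation $iu_t+u_{xx}=-|u|^{p-1}u$ on the line, for every $p>1$ and with no restriction on the size of the solution. If a solution is bounded in $H^1$, does not disperse, and has log-concave modulus at all times, then it is a soliton. For exponentially localised solutions it is enough that $|u|^{-4}$ be convex or, when $p\geq 3$, that $u$ be even and $|u|$ have a single hump. For general focusing nonlinearities we exclude periodic, quasiperiodic and other recurrent breathers of these shapes. No spectral hypothesis or Fermi golden rule is used. The main tools are two monotonicity formulae, which compute the signed area swept out by $u_x/u$. These results are special cases of the rigidity statement behind the soliton resolution conjecture; we do not prove the conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solutions of the non-linear Schr\"odinger (NLS) equation
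\begin{equation}\label{nls}
iu_t+u_{xx}=F(u),\qquad u:\R\times\R\to\C,
\end{equation}
which stay localised for all time. Outside of exceptional cases, one expects all such solutions to be solitons. We shall prove this for solutions of arbitrary size whose modulus obeys a qualitative condition on its shape.

\subsection{Assumptions on the equation}

The following hypotheses are in force throughout.
\begin{itemize}
\item (Gauge invariance) $F(z)=g(|z|^2)z$, where $g$ is real and $C^2$ on $(0,+\infty)$.
\item (Power-type behaviour at zero) For some $p>1$ and $C_0>0$ we have $|\rho^j g^{(j)}(\rho)|\leq C_0\rho^{(p-1)/2}$ for $0<\rho\leq 1$ and $j=0,1,2$.
\item (Focusing) $g'(\rho)<0$ for all $\rho>0$.
\end{itemize}
We write
\begin{equation}\label{cdef}
G(\rho):=\int_0^\rho g(s)\ ds,\qquad c(\rho):=\frac{G(\rho)}{\rho}-g(\rho).
\end{equation}
Then $G<0$ and $c>0$ on $(0,+\infty)$. The main example is the \emph{pure power case} $F(z)=-|z|^{p-1}z$, where $c(\rho)=\frac{p-1}{p+1}\rho^{(p-1)/2}$; here $c$ is convex exactly when $p\geq 3$. The equation is invariant under translations, phase rotations, and the Galilean transformations
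\begin{equation}\label{gal}
u(t,x)\mapsto e^{ivx/2-iv^2t/4}u(t,x-vt).
\end{equation}

\subsection{Assumptions on the solution}

By a \emph{solution} we always mean a function $u\in C(\R;H^1(\R))$ which solves \eqref{nls} and has $\sup_t\|u(t)\|_{H^1}<\infty$. We refer to \cite{caz} for uniqueness, continuous dependence on the data, the virial identities, and conservation of the momentum, the mass $M(u):=\int|u|^2$ and the Hamiltonian $H(u):=\frac12\int (|u_x|^2+G(|u|^2))$.

A \emph{standing wave} is a solution of the form $e^{i\omega t}Q(x)$, and a \emph{soliton} is the image of a standing wave under \eqref{gal}. In the pure power case the non-zero profiles $Q$ are, up to translation and phase,
$$Q_\omega(x)=\Big(\frac{(p+1)\omega}{2}\Big)^{\frac1{p-1}}\operatorname{sech}^{\frac{2}{p-1}}\Big(\frac{p-1}{2}\sqrt\omega\, x\Big),\qquad\omega>0.$$

\begin{definition}[Localisation and recurrence]
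A solution $u$ is \emph{exponentially localised} if $|u(t,x)|\leq Ce^{-\beta|x|}$ on $\R^2$ for some $C,\beta>0$. It is \emph{recurrent} if for every $\eps>0$ the set of times $s$ with
$$\inf_{\alpha\in\R}\|u(s)-e^{i\alpha}u(0)\|_{H^1}<\eps$$
has bounded gaps.
\end{definition}

Solutions which are periodic, quasiperiodic or Bohr almost periodic, up to a phase, are recurrent.

\begin{definition}[Admissible shapes]
A solution $u$ is \emph{admissible} on a time interval $I$ if one of the following holds.
\begin{itemize}
\item[(A)] For all $t\in I$, the function $|u(t,\cdot)|^{-4}:\R\to(0,+\infty]$ is convex.
\item[(B)] The function $c$ is convex, and for all $t\in I$ the function $u(t,\cdot)$ is even, with $|u(t,\cdot)|$ non-increasing on $[0,+\infty)$.
\end{itemize}
\end{definition}

Every log-concave modulus obeys (A), and the profiles $Q_\omega$ are log-concave. Both conditions pass to pointwise limits. Both imply that $u(t)$ is \emph{single-humped}, by which we mean that the sets $\{x:|u(t,x)|>\lambda\}$ are intervals.

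\subsection{The rigidity problem}

The soliton resolution conjecture predicts that a typical bounded solution splits asymptotically into solitons and radiation; see \cite{soffer}. In dimensions $d\geq5$, for mass-supercritical and energy-subcritical nonlinearities, Tao \cite{tao-attractor} showed that what remains after the radiation is removed approaches an invariant set, which is compact up to translations and superposition. See \cite{hjw}, \cite{jia} for recent work on the radiation in the focusing case. In that setting the conjecture becomes a rigidity problem: one must show that solutions which never disperse are built from solitons. The first obstacle is the possible existence of \emph{breathers}, that is, localised periodic or quasiperiodic solutions other than standing waves. Already in \cite{tao-radial} it was observed that the virial identities do not seem able to exclude them.

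The rigidity problem is open for non-integrable pure powers even on the line. The results that we know of are of the following kinds.
\begin{itemize}
\item Variational arguments classify solutions whose mass and energy are at or near those of the ground state \cite{dr}, \cite{ns}.
\item Asymptotic stability theorems give rigidity near a soliton. They rely on spectral information and, when there are internal modes, on a Fermi golden rule; see \cite{martel1}, \cite{martel2}, \cite{rialland}, \cite{cm1}, \cite{cm2}. (For generalised KdV equations, a local Liouville theorem is due to Martel and Merle \cite{mm}.)
\item Alejo and Corcho \cite{ac} use virial identities to exclude breathers under conditions on the energy and the exponent.
\item Comech \cite{comech}, extending a method developed in \cite{kk} for concentrated nonlinearities, excludes multifrequency solutions with compact time spectrum for a class of algebraic nonlinearities.
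\end{itemize}
Any theorem which covers all sizes and all exponents needs some additional hypothesis, since the cubic equation does have breathers \cite{sy}.

\subsection{Main results}

Our first result assumes no symmetry, decay or recurrence.

\begin{theorem}[Log-concave solutions are solitons]\label{logconcave}
Let $F(z)=-|z|^{p-1}z$ with $p>1$. Let $u$ be a solution with $\inf_t\|u(t)\|_{L^\infty}>0$, and suppose that $|u(t,\cdot)|$ is log-concave for every $t$. Then $u$ is a soliton.
\end{theorem}

The lower bound on $\|u(t)\|_{L^\infty}$ holds for every non-zero solution whose orbit is precompact modulo translations, and more generally for the non-zero $G$-almost periodic solutions of \cite{tao-attractor}. For $p<5$ it also holds for the solution with any $H^1$ data of negative energy. We deduce Theorem \ref{logconcave} from the following result.

\begin{theorem}[Liouville theorem, pure power case]\label{power}
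Let $F(z)=-|z|^{p-1}z$ with $p>1$. An exponentially localised solution which is admissible on arbitrarily long time intervals is a standing wave.
\end{theorem}

For instance, let $p\geq3$ and let $u$ be even and exponentially localised, but not a standing wave. Then there is a $T$ such that $|u|$ develops a second hump during every time interval of length $T$.

Theorem \ref{power} rests in turn on a statement about general nonlinearities.

\begin{theorem}[Liouville theorem, general case]\label{general}
An exponentially localised recurrent solution which is admissible on $\R$ is a standing wave.
\end{theorem}

For periodic solutions the decay hypothesis can be dropped.

\begin{corollary}[No admissible breathers]\label{breather}
Let $p\geq 3$. Let $u$ be a solution which is admissible on $\R$ and obeys $u(t+T)=e^{i\alpha}u(t)$ for some $T>0$, $\alpha\in\R$ and all $t$. Then $u$ is a standing wave.
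\end{corollary}

Close to a soliton, the shape hypothesis can be dropped instead.

\begin{corollary}[Rigidity near a soliton]\label{near}
Let $F(z)=-|z|^{p-1}z$ with $p>1$, and let $\omega>0$. There is an $\eps>0$ such that every solution with
$$(1-\eps)Q_\omega(x)\leq|u(t,x)|\leq(1+\eps)Q_\omega(x)\quad\hbox{ for all }t,x$$
is a standing wave.
\end{corollary}

\begin{example}
When $p=3$, the Satsuma--Yajima breather
$$u(t,x)=\frac{4\sqrt2\,e^{it}(\cosh 3x+3e^{8it}\cosh x)}{\cosh 4x+4\cosh 2x+3\cos 8t}$$
is even, periodic up to a phase, and exponentially localised. At $t=0$ it equals $2\sqrt2\operatorname{sech}x$, which is log-concave. At $t=\pi/8$ it has two zeroes, and so at least three humps. Thus the shape hypothesis cannot be removed from the three theorems, nor imposed at one time only.
\end{example}

\begin{remark}
Our results hold whether or not the soliton has internal modes. An internal mode decays more slowly than the soliton. Heuristically, exciting it produces interference fringes far out in the tail, which destroy admissibility.
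\end{remark}

\begin{remark}[Limitations]
We fall short of the rigidity problem of \cite{tao-attractor} in two ways. Firstly, admissibility is not preserved by the flow, and we do not know how to show that a non-dispersing solution must be admissible. Secondly, the argument is one-dimensional. It uses a local first integral of the standing wave equation, and we know of no substitute for radial solutions in higher dimensions.
\end{remark}

\begin{remark}[Sources of the method]
We work in Madelung's hydrodynamic variables; see \cite{cds}. The quantities $Y,Z$ of Section \ref{mono-sec} are non-linear counterparts of the Darboux-transformed variables of \cite{cgnt}, \cite{martel1}. Indeed, the linearisation of $QY$ about a standing wave is the operator $Q\partial_x^2Q^{-1}$ used there, applied to the imaginary part of the perturbation. Treating $x$ as the evolution variable is a classical device in the study of breathers, and the time spectrum of non-radiating solutions is central to \cite{kk}. The last step in the proof of Theorem \ref{power} is a standard threshold argument, as in \cite{dr}. We have not found the identities \eqref{monoA}, \eqref{monoB} in the literature.
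\end{remark}

\subsection{Organisation of the paper}

Section \ref{notation} fixes notation, and Section \ref{motivation} explains informally why a monotonicity formula should exist. In Section \ref{mono-sec} we derive the two formulae, and prove rigidity for solutions whose tails are ``tame''. In Section \ref{ode-sec} we solve the equation from spatial infinity, and show that two-sided exponential bounds imply tameness. In Section \ref{tail-sec} we use complex analysis to obtain such bounds for recurrent single-humped solutions. The main results are deduced in Sections \ref{proof-sec} and \ref{breather-sec}. Appendix \ref{mult-app} contains the multiplier estimates that we need.

\section{Notation}\label{notation}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant may depend on the equation and on the bounds assumed for the solution, but not on $t$, $x$ or the frequency parameter $N$. We set $\langle x\rangle:=1+|x|$ and $x_+:=\max(x,0)$.

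All Fourier multipliers act in the \emph{time} variable. We write $D:=-i\partial_t$, so that \eqref{nls} reads
\begin{equation}\label{side}
u_{xx}=Du+F(u).
\end{equation}
The \emph{spectrum} of a bounded function of $t$ is the support of its distributional Fourier transform; thus $e^{i\tau t}$ has spectrum $\{\tau\}$. Unadorned norms $\|\cdot\|$ are $L^\infty_t(\R)$ norms, or operator norms on that space. The spaces $C^s$ are H\"older spaces in $t$, with $C^0$ normed by $\|\cdot\|$.

\section{Motivation: the area swept out by $u_x/u$}\label{motivation}

This section is heuristic, and nothing in it is used later.

Far to the right, a localised solution is nearly free. Writing $u=e^{i\kappa^2t-\kappa x}f$, we have $if_t-2\kappa f_x\approx-f_{xx}$. If $f$ varies slowly, this is the Cauchy--Riemann equation in the variable $t+ix/2\kappa$. So the map
$$(t,x)\mapsto u_x/u=:-k+iw$$
is nearly holomorphic there, and its Jacobian has one sign. Far to the left, where $k<0$, the Jacobian has the opposite sign.

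If we compose with a fold such as $k\mapsto k^2$, the two orientations agree. On the other hand, the folded map should tend to the same constant as $x\to\pm\infty$. It therefore covers no net area during a period, and this forces its Jacobian to vanish.

To carry this out across the core of the solution, we need a fold which sends each soliton to a single point. The first integral of the standing wave equation provides one, namely $k^2-G(|u|^2)/|u|^2$. The dispersive term $f_{xx}$, which we neglected above, turns out to leave a single term of uncertain sign, and condition (A) controls it. For even solutions one can instead dispense with the fold and work on a half-line. This leads to condition (B).

\section{The monotonicity formulae}\label{mono-sec}

\begin{definition}[Tame solutions]
A solution $u$ is \emph{tame} if there is a $\kappa>0$ such that $|u|\sim e^{-\kappa|x|}$, the function $\psi:=u_x/u$ has bounded continuous derivatives $\psi_t,\psi_x,\psi_{xx}$, and
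\begin{equation}\label{tame}
|\psi+\kappa\operatorname{sgn}x|+|\psi_x|+|\psi_t|\lesssim\langle x\rangle^{-1}.
\end{equation}
\end{definition}

Given a tame solution, we write $\rho:=|u|^2$, $\psi=:-k+iw$, $c=c(\rho)$, and
$$\Lambda:=k^2-\frac{G(\rho)}{\rho},\qquad Y:=w_x,\qquad Z:=k_x-c.$$
For a soliton, $\Lambda$ and $w$ are constant and $Y=Z=0$.

\begin{proposition}[Area identities]\label{area}
For a tame solution we have, in the sense of distributions,
\begin{equation}\label{monoA}
\partial_t(\Lambda Y)-\partial_x\big(\Lambda w_t+k(Y^2+Z^2)\big)=-(k_x+4k^2)(Y^2+Z^2)-2cY^2
\end{equation}
and
\begin{equation}\label{monoB}
\begin{split}
\partial_t(kY+cw)&-\partial_x\big(kw_t+\tfrac12(Y^2+Z^2)-(c+\rho c')w^2\big)\\
&=-2k\,(Y^2+Z^2+\rho^2c''w^2).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\dot f:=f_t+2wf_x$ denote the material derivative. Locally $u=e^\phi$ with
$$\phi_t=i(\psi_x+\psi^2-g(\rho)),\qquad\phi_x=\psi.$$
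The real part of the first equation gives $\dot\rho=-2\rho Y$, and we also have $\rho_x=-2k\rho$. Differentiating the first equation in $x$ gives
$$\dot k=Y_x-2kY,\qquad\dot w=\partial_x(k^2-k_x-g)=\partial_x(\Lambda-Z).$$
Since $(G/\rho)'=-c/\rho$, we obtain
\begin{equation}\label{evol}
\Lambda_x=2kZ,\qquad\dot\Lambda=2k(Y_x-2kY)-2cY,\qquad\dot w=2kZ-Z_x.
\end{equation}
For any $C^1$ function $a$ we have
$$\partial_t(aw_x)-\partial_x(aw_t)=a_tw_x-a_xw_t=\dot aY-a_x\dot w.$$

Take $a=\Lambda$. By \eqref{evol}, the right-hand side is
$$k\,\partial_x(Y^2+Z^2)-4k^2(Y^2+Z^2)-2cY^2,$$
which gives \eqref{monoA}.

Now take $a=k$. Since $k_x=Z+c$, the right-hand side is
$$\tfrac12\partial_x(Y^2+Z^2)-2k(Y^2+Z^2)-c\dot w.$$
Using $\rho_t=-2\rho Y+4\rho kw$ and $\rho_x=-2k\rho$, one checks that
$$\partial_t(cw)+\partial_x\big((c+\rho c')w^2\big)=c\dot w-2k\rho^2c''w^2,$$
and \eqref{monoB} follows.
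\end{proof}

\begin{proposition}[Rigidity of tame solutions]\label{rigid}
A tame recurrent solution which is admissible on $\R$ is a standing wave.
\end{proposition}

\begin{proof}
Suppose first that (A) holds. Since
\begin{equation}\label{convex}
\partial_x^2|u|^{-4}=4|u|^{-4}(k_x+4k^2),
\end{equation}
the right-hand side of \eqref{monoA} is non-positive. Define
$$I(t):=\int_\R(\Lambda-\kappa^2)Y\ dx.$$
By \eqref{tame} the integrand is $O(\langle x\rangle^{-2})$. Integrate \eqref{monoA} over $[t_1,t_2]\times[-X,X]$ and let $X\to\infty$. By \eqref{tame} the fluxes at $x=\pm X$ tend to zero, as does $\int_{-X}^XY\,dx=w(t,X)-w(t,-X)$. Hence
$$I(t_1)-I(t_2)=\int_{t_1}^{t_2}\!\int_\R\big((k_x+4k^2)(Y^2+Z^2)+2cY^2\big)\ dxdt\geq0.$$

By recurrence, there are times $s_n\to+\infty$, and also times $s_n\to-\infty$, along which $u(s_n)$ converges uniformly to $u(0)$ up to phases. Since $\psi(s_n)$ is bounded in $C^2_x$, it converges to $\psi(0)$ in $C^1_{\rm loc}$. By dominated convergence $I(s_n)\to I(0)$. The monotone function $I$ is therefore constant. As $c>0$, we get $Y\equiv0$, and hence $w\equiv0$ by \eqref{tame}.

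Now suppose that (B) holds. Then $k\geq0$ for $x\geq0$, and $k=w=0$ at $x=0$. Arguing in the same way with \eqref{monoB} on $[0,X]$, we find that
$$I(t):=\int_0^\infty\big((k-\kappa)Y+cw\big)\ dx$$
obeys
$$I(t_1)-I(t_2)=\int_{t_1}^{t_2}\Big(\tfrac12(Y^2+Z^2)\big|_{x=0}+2\int_0^\infty k(Y^2+Z^2+\rho^2c''w^2)\ dx\Big)dt.$$
Again $I$ is monotone and hence constant, so $Y=Z=0$ wherever $k>0$.

Fix $t$. We have $k>0$ for large $x$. If $k$ had a zero in $(0,+\infty)$, then at the largest one we would have $k_x=0$, because $k\geq0$. But by continuity $Z=0$ there, so $k_x=c>0$. Thus $k>0$ on $(0,+\infty)$, and once more $Y\equiv0$ and $w\equiv0$.

In either case $\rho_t=-2(\rho w)_x=0$, so $u=e^{i\theta(t)}R(x)$ with $R>0$. The equation gives $\theta'(t)=R''/R-g(R^2)$, and so $\theta'$ is constant.
\end{proof}

\section{Solving from spatial infinity}\label{ode-sec}

The formulae above are not weighted by $|u|$, so the tail of the solution matters as much as its core. We study the tail by treating \eqref{side} as an ordinary differential equation in $x$.

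Let $u$ be a solution such that
\begin{equation}\label{upper}
|u(t,x)|\lesssim e^{-\beta x_+}
\end{equation}
for some $\beta>0$. Set $\lambda:=p^{1/4}>1$. Choose a smooth cutoff $\chi(\tau)$ which is supported in $[\beta^2/4,\lambda^6\beta^2]$ and equals $1$ on $[\beta^2/2,\lambda^4\beta^2]$. We decompose
$$1=\chi(D)+\sum_{N=1,2,4,\ldots}(P_N^-+P_N^+),$$
where $P_N^\pm$ are Littlewood--Paley projections to the region $\langle\tau\rangle\sim N$. The symbol of $P_N^-$ is supported in $\tau\leq\beta^2/2$, and that of $P_N^+$ in $\tau\geq\lambda^4\beta^2$.

We shall consider the hypothesis
\begin{equation}\label{Fs}
\|F(u)(\cdot,x)\|_{C^s}\lesssim e^{-p\beta x_+}\quad\hbox{ for all }x\in\R,
\end{equation}
where $0\leq s<2$. For $s=0$ it follows from \eqref{upper}.

\begin{lemma}[Frequencies away from the band]\label{offband}
Assume \eqref{upper} and \eqref{Fs}. Then for $x\geq0$,
$$\|P_N^\pm u(\cdot,x)\|+N^{-1/2}\|\partial_xP_N^\pm u(\cdot,x)\|\lesssim N^{-s-1/4}e^{-\lambda\beta x}.$$
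\end{lemma}

\begin{proof}
Let $v:=P_N^\pm u$ and $h:=P_N^\pm F(u)$. Since $u$ is bounded in $H^1$, both are continuous functions of $x$ with values in $L^\infty_t$. The operator $D$ is bounded on functions with spectrum in a fixed compact set, so $v$ is a $C^2$ solution of $v_{xx}=Dv+h$. We have $\|h\|\lesssim N^{-s}e^{-p\beta x_+}$. By interpolation, $\|v_x\|\leq C_Ne^{-\beta x_+}$.

On the range of $P_N^-$, the bound \eqref{carlson} gives, for $y\geq0$,
$$\Big\|\frac{\sinh(y\sqrt D)}{\sqrt D}\Big\|+N^{-1/2}\|\cosh(y\sqrt D)\|\lesssim N^{-1/4}e^{0.9\beta y}.$$
(For large $N$ the symbols oscillate, and the left-hand side is at most a constant times $N^{-1/2}(1+N^{1/2}y)^{1/2}$. For bounded $N$ we use $\Re\sqrt\tau\leq0.8\beta$ near the support.) Solve the equation backwards from $x=X$ and let $X\to\infty$. The boundary terms disappear, leaving
$$v(x)=\int_x^\infty\frac{\sinh((y-x)\sqrt D)}{\sqrt D}h(y)\ dy.$$
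The claim for $P_N^-$ follows.

On the range of $P_N^+$, the bound \eqref{carlson} gives
$$N^{1/2}\|D^{-1/2}e^{-|y|\sqrt D}\|+\|e^{-|y|\sqrt D}\|\lesssim e^{-\lambda\beta|y|}.$$
Since $v$ and $v_x$ are bounded on the whole line,
$$v(x)=-\frac12\int_\R D^{-1/2}e^{-|x-y|\sqrt D}h(y)\ dy.$$
As $\lambda<p$, the claim for $P_N^+$ follows.
\end{proof}

\begin{lemma}[The tail is a free wave]\label{free}
Assume \eqref{upper}. Then the limit
\begin{equation}\label{bdef}
b:=\lim_{x\to+\infty}e^{x\sqrt D}\chi(D)u(\cdot,x)
\end{equation}
exists in $L^\infty_t$ and has spectrum in $[\beta^2,\lambda^6\beta^2]$. The function $U(\cdot,x):=e^{-x\sqrt D}b$ obeys
\begin{equation}\label{uU}
|u-U|\lesssim e^{-\lambda\beta x}\quad\hbox{ for }x\geq0.
\end{equation}
If \eqref{Fs} holds for some $s>5/4$, then the derivatives $\partial_t,\partial_x,\partial_t\partial_x$ of $u-U$ are continuous and obey the same bound.
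\end{lemma}

\begin{proof}
The pieces $P_N^\pm u$ are summed using Lemma \ref{offband}. The derivative $\partial_t\partial_x$ costs a factor $N^{3/2}$, which is why we need $s>5/4$.

It remains to treat $v:=\chi(D)u$. The function $a:=v_x+\sqrt Dv$ is $O(e^{-\beta x})$ and solves $a_x=\sqrt Da+\chi(D)F(u)$. Hence, by \eqref{expbound},
$$a(x)=-\int_x^\infty e^{-(y-x)\sqrt D}\chi(D)F(u)(y)\ dy=O(e^{-p\beta x}).$$
We have $\partial_x(e^{x\sqrt D}v)=e^{x\sqrt D}a$, and $\sqrt\tau\leq\lambda^3\beta<p\beta$ on the support of $\chi$. So the limit \eqref{bdef} exists, and
$$v(x)-U(x)=-\int_x^\infty e^{(y-x)\sqrt D}a(y)\ dy=O(e^{-p\beta x}).$$
The derivatives obey the same bound, since the spectrum is compact and $(v-U)_x=a-\sqrt D(v-U)$.

Finally, let $\varphi$ be a test function supported in $(0,\beta^2)$. Since $U=O(e^{-\beta x})$, the bound \eqref{expbound} shows that $\varphi(D)b=e^{x\sqrt D}\varphi(D)U(x)\to0$ as $x\to\infty$. Thus $\varphi(D)b=0$.
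\end{proof}

\begin{lemma}[Regularity]\label{regular}
Let $u$ be a solution with $|u|\lesssim e^{-\beta|x|}$.
\begin{itemize}
\item[(i)] We have $|u_t|+|u_x|+|u_{xx}|\lesssim e^{-\beta|x|}$.
\item[(ii)] If $|u|\sim e^{-\beta|x|}$, then $u$ is tame with $\kappa=\beta$. The bounds on $\psi$ and its derivatives depend only on the equation, on $\beta$, and on the constants in this hypothesis.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on the statement
\begin{equation}\label{us}
\|u(\cdot,x)\|_{C^s}\lesssim e^{-\beta|x|},\qquad s=0,\tfrac29,\tfrac49,\ldots
\end{equation}
Suppose that \eqref{us} holds for some $s<1$. Since $|F'(z)|\lesssim|z|^{p-1}$ on bounded sets, we get \eqref{Fs} for $u$ and for its reflection in $x$. Lemma \ref{offband} then gives \eqref{us} with $s+\frac29$ in place of $s$; the piece $\chi(D)u$ is harmless as its spectrum is compact. We thus reach $s=\frac{10}9$. This bounds $u_t$, and (i) follows from the equation and interpolation.

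Now assume the lower bound. Since $|F''(z)|\lesssim|z|^{p-2}$, and $|u|$ is comparable to $e^{-\beta|x|}$ at all times, \eqref{us} implies \eqref{Fs} for $1<s<2$ as well. So \eqref{Fs} holds with $s=\frac43$, and all of Lemma \ref{free} applies.

Let $f:=e^{\beta x-i\beta^2t}u$, so that $|f|\sim1$ for $x\geq0$. By Lemma \ref{free} and Lemma \ref{band}(b),
$$|f_t|+|f_x|+|f_{tx}|\lesssim\langle x\rangle^{-1}\quad\hbox{ for }x\geq0.$$
The same bound holds for $f_{xx}=2\beta f_x-if_t+g(\rho)f$. As $\psi+\beta=f_x/f$, we obtain \eqref{tame} for $x\geq0$, and for $x\leq0$ by reflection. Finally $\psi_{xx}=-i\psi_t-2\psi\psi_x+\partial_xg(\rho)$ is bounded and continuous.
\end{proof}

We also need a simple Carleman estimate, in the spirit of \cite{krs}.

\begin{lemma}[No super-exponential decay]\label{carleman}
An exponentially localised solution which obeys \eqref{upper} for every $\beta>0$ vanishes identically.
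\end{lemma}

\begin{proof}
For $\tau\in\R$ and $\beta>0$, consider the following fundamental solutions of $\partial_x^2-\tau$:
$$E_\tau(x):=-\frac{e^{-\sqrt\tau|x|}}{2\sqrt\tau}\quad(\tau>\beta^2),\qquad E_\tau(x):=1_{x<0}\frac{\sinh(\sqrt\tau|x|)}{\sqrt\tau}\quad(\tau\leq\beta^2).$$
They obey $e^{\beta x}|E_\tau(x)|\leq C/\beta$ with an absolute constant $C$.

Let $v:=(1+t^2/T^2)^{-1/2}u$. Then $v_{xx}=Dv+g(\rho)v+r$ with $|r|\leq|v|/T$. Take Fourier transforms in $t$. By the decay of $u$, the transform of $v$ is the convolution of $E_\tau$ with that of $g(\rho)v+r$. By the Plancherel and Minkowski inequalities, the finite quantity $B_T:=\sup_xe^{\beta x}\|v(\cdot,x)\|_{L^2_t}$ obeys
$$B_T\leq\frac C\beta\Big(\int_\R\sup_t|g(\rho)|\ dx\Big)B_T+C_\beta T^{-1/2}.$$
Fix $\beta$ large enough to absorb the first term, and let $T\to\infty$.
\end{proof}

\section{The tail of a recurrent solution}\label{tail-sec}

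The remaining ingredient of Theorem \ref{general} is a lower bound.

\begin{proposition}[Two-sided bounds]\label{twosided}
Let $u$ be a non-zero, exponentially localised, recurrent solution which is single-humped at all times. Then $|u|\sim e^{-\kappa|x|}$ for some $\kappa>0$.
\end{proposition}

We prove this in five steps, and make two observations first.

By conservation of mass and localisation, $\|u(t)\|_{L^\infty}\gtrsim1$. So the maxima of $|u(t)|$ lie in a fixed interval $[-x_0,x_0]$, and $|u(t,\cdot)|$ is non-increasing on $[x_0,+\infty)$.

By recurrence and continuous dependence, for any $\eps,T>0$ the set of $s$ for which
\begin{equation}\label{rec}
\inf_\alpha\ \sup_{|t|\leq T,\ x\in\R}|u(t+s,x)-e^{i\alpha}u(t,x)|<\eps
\end{equation}
has bounded gaps. In particular, every locally uniform limit $u_*$ of time translates of $u$ has the same envelope as $u$:
\begin{equation}\label{envelope}
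\sup_t|u_*(t,x)|=\sup_t|u(t,x)|\quad\hbox{ for all }x.
\end{equation}

\subsection{First step: the decay rate}

Let $\kappa$ be the supremum of the $\beta$ for which \eqref{upper} holds. It is finite by Lemma \ref{carleman}. Apply Lemma \ref{free} with $\beta<\kappa<\lambda\beta$. The resulting free wave is $O(e^{-\beta'x})$ for all $\beta'<\kappa$. As at the end of the proof of that lemma, its spectrum therefore lies in $[\kappa^2,+\infty)$. By Lemma \ref{band}(b) it is $O(e^{-\kappa x})$, so \eqref{upper} holds with $\beta=\kappa$.

From now on $b$ and $U$ are given by Lemma \ref{free} with $\beta=\kappa$. As in Lemma \ref{band}, we extend $U$ to an entire function of two variables and set
$$V(z,\xi):=e^{\kappa\xi-i\kappa^2z}U(z,\xi).$$

\subsection{Second step: the rate is attained at every time}

We claim that
\begin{equation}\label{nodip}
\inf_t|u(t,x)|\geq e^{-\kappa x-o(x)}\quad\hbox{ as }x\to+\infty.
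\end{equation}
If not, there are $0<\delta<(\lambda-1)\kappa$, times $t_n$, and $L_n\to\infty$ such that $|u(t_n,L_n)|\leq e^{-(\kappa+\delta)L_n}$. By the monotonicity of $|u|$ and \eqref{uU},
$$|V(t_n,x)|\lesssim e^{-\delta L_n/2}\quad\hbox{ for }x\in S_n:=[L_n,(1+\tfrac{\delta}{2\kappa})L_n].$$

By Lemma \ref{band}(a), the functions $V(t_n,\xi)/(1+\xi)$ are uniformly bounded on the half-plane $\Re\xi\geq0$. Slit this half-plane along $S_n$. By scaling and Hopf's lemma, the harmonic measure of the slit, seen from a point $x\in(0,L_n/2]$, is $\gtrsim x/L_n$. The two-constants theorem \cite{ransford} then gives an $\eta>0$, independent of $n$, such that
$$|V(t_n,x)|\lesssim\langle x\rangle e^{-\eta x}\quad\hbox{ for }0\leq x\leq L_n/2.$$

Pass to a subsequence along which $u(\cdot+t_n,\cdot)\to u_*$ and $b(\cdot+t_n)\to b_*$ locally uniformly, and let $U_*:=e^{-x\sqrt D}b_*$. Then $u_*-U_*$ obeys \eqref{uU}. The function
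$$\xi\mapsto e^{(\kappa+\eta)\xi}U_*(0,\xi)/(1+\xi)$$
is of exponential type in the right half-plane, and is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded in the half-plane.

Now $U_*(0,\cdot)$ is the Laplace transform of a compactly supported distribution, namely the Fourier transform of $b_*$ written in the variable $\sqrt\tau$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{hormander}, the spectrum of $b_*$ lies in $[(\kappa+\eta)^2,+\infty)$. Hence $|u_*|\lesssim e^{-\kappa'x}$ on $\R\times[0,+\infty)$ for some $\kappa'>\kappa$. By \eqref{envelope} this contradicts the definition of $\kappa$, and \eqref{nodip} follows.

\subsection{Third step: the winding number}

By \eqref{nodip} and \eqref{uU}, there is an $x_1\geq x_0$ such that for $x\geq x_1$ we have
\begin{equation}\label{relative}
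|u-U|\leq\tfrac14|u|,\qquad 0<\inf_t|V(t,x)|=e^{-o(x)}.
\end{equation}
The infimum is bounded below on compact sets of $x$. Let $\Theta(t,x)$ be a continuous argument of $V$ on $\R\times[x_1,+\infty)$. We claim that
\begin{equation}\label{winding}
\Theta(T,x_1)-\Theta(0,x_1)=o(|T|)\quad\hbox{ as }|T|\to\infty.
\end{equation}

We use Backlund's lemma; see \cite[\S9.4]{titchmarsh}. Suppose that $f$ is holomorphic with $|f|\leq B$ on the disc $|z-t_0|\leq r$, and has no zeroes on $[t_0,t_0+r/2]$. Then $\arg f$ changes by $O(1+\log(B/|f(t_0)|))$ between any two points of this segment. (Apply Jensen's formula to count the zeroes of $\Re(f(t)/f(t_0))$.)

Let $L$ be large. By Lemma \ref{band}(a), $V(\cdot,L)$ is $O(L)$ on every disc with real centre and radius a small multiple of $L$. By \eqref{relative} and Backlund's lemma,
$$|\Theta(T,L)-\Theta(0,L)|\leq(1+|T|/L)\,o(L).$$
On the strip $x_1\leq x\leq L$, the function $V$ is bounded below and $V_x$ is bounded. So $\Theta(t,L)-\Theta(t,x_1)$ is bounded in $t$. Letting $|T|\to\infty$ and then $L\to\infty$, we obtain \eqref{winding}.

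\subsection{Fourth step: no complex zeroes}

Let $h(z):=V(z,x_1)$. This function is entire. It is Lipschitz on $\R$, and $|h|\sim1$ there. By Lemma \ref{band}(a) and Phragm\'en--Lindel\"of, it is bounded in the upper half-plane. Its canonical factorisation \cite{koosis} is
$$h(z)=e^{iaz}B(z)h_0(z).$$
Here $a\geq0$, $B$ is the Blaschke product over the zeroes $z_j$ of $h$ in the upper half-plane, and $\log|h_0|$ is the Poisson integral of $\log|h|$. There is no other singular factor, because $h$ is analytic across $\R$.

On $\R$, the function $\arg h_0$ is conjugate to a bounded Lipschitz function. Its increment over $[0,T]$ is therefore $O(\log T)$ for large $T$. Hence \eqref{winding} gives
\begin{equation}\label{count}
aT+\int_0^T\sum_j\frac{2\Im z_j}{|t-z_j|^2}\ dt=o(T)\quad\hbox{ as }T\to+\infty.
\end{equation}
In particular $a=0$.

Suppose that there is a zero $z_1$. By \eqref{bdef}, up to an arbitrarily small uniform error, $b$ is the convolution of $u(\cdot,x)$ with an integrable kernel, for some fixed large $x$. The values of $U(\cdot,x_1)$ on any horizontal line are convolutions of $b$ with integrable kernels. So $h$ inherits the property \eqref{rec}, uniformly on compact subsets of $\C$. By Rouch\'e's theorem, $h$ has a zero within $\frac12\Im z_1$ of $z_1+s$ for a set of $s$ with bounded gaps. The integral in \eqref{count} is then $\gtrsim T$, which is absurd.

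Thus $h$ is a constant multiple of $h_0$, and $|h|\sim1$ in the whole upper half-plane.

\subsection{Fifth step: conclusion}

By Lemma \ref{band}(c),
$$V(t,x_1+x)=h(t+ix/2\kappa)+O(1/x).$$
So $|V(t,x)|\sim1$ for all $t$ and all large $x$. By \eqref{relative}, $|u|\sim e^{-\kappa x}$ for large $x$.

By reflection, there is also a $\kappa_->0$ such that $|u|\sim e^{\kappa_-x}$ for large negative $x$. Since $u$ is single-humped, it follows that $|u|\sim1$ on every strip $|x|\leq X$. By Lemma \ref{regular}(i), the quantity $\arg u(t,X)-\arg u(t,-X)$ is then bounded in $t$.

On the other hand, for large $X$, \eqref{relative} and \eqref{winding} give $\arg u(t,X)=\kappa^2t+o(|t|)$. Likewise $\arg u(t,-X)=\kappa_-^2t+o(|t|)$. Hence $\kappa_-=\kappa$, and Proposition \ref{twosided} is proved.

\section{Proof of the Liouville theorems}\label{proof-sec}

\begin{proof}[Proof of Theorem \ref{general}]
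We may assume that $u\neq0$. By Proposition \ref{twosided} and Lemma \ref{regular}(ii), $u$ is tame. Now apply Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
We may assume that $u\neq0$. By Lemma \ref{regular}(i), the closure $\mathcal K$ of the orbit of $u$ is compact in $H^1$. It is invariant under the flow, and its elements are exponentially localised and have the same mass and Hamiltonian as $u$.

Pass to a limit along the midpoints of the long intervals on which $u$ is admissible. This gives a solution in $\mathcal K$ which is admissible on $\R$. The closure of its orbit consists of admissible solutions, and contains a minimal compact invariant set. By Birkhoff's theorem, the points of a minimal set are recurrent. Theorem \ref{general} now shows that $\mathcal K$ contains a non-zero standing wave. Hence, for some $Q=Q_\omega$,
$$M(u)=M(Q),\qquad H(u)=H(Q).$$

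Put $q:=(p-1)/4$ and
$$r_1(t):=\frac{\|u_x(t)\|_{L^2}^2}{\|Q'\|_{L^2}^2},\qquad r_2(t):=\frac{\|u(t)\|_{L^{p+1}}^{p+1}}{\|Q\|_{L^{p+1}}^{p+1}}.$$
The sharp Gagliardo--Nirenberg inequality \cite{nagy} states that $r_2\leq r_1^q$. Equality holds only if $u(t)=\mu Q(\ell(\cdot-y))$ for some $\mu\in\C$, $\ell>0$ and $y\in\R$. The Pohozaev identity $\|Q'\|_{L^2}^2=\frac{2q}{p+1}\|Q\|_{L^{p+1}}^{p+1}$ and the equality $H(u)=H(Q)$ give
$$r_2-1=q(r_1-1).$$

If $p=5$, then $r_2=r_1=r_1^q$. So $u(0)$ has the above form, with $|\mu|^2=\ell$, and this is the profile of a standing wave.

If $p\neq5$, the virial identity reads
$$\frac{d^2}{dt^2}\int x^2|u|^2\ dx=8\|Q'\|_{L^2}^2(r_1-r_2)=8\|Q'\|_{L^2}^2(1-q)(r_1-1).$$
The variance is bounded on $\R$, so it is neither strictly convex nor strictly concave. Hence $r_1=r_2=1$ at some time. At that time $u$ has the above form with $|\mu|=\ell=1$. By uniqueness, $u$ is a standing wave.
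\end{proof}

\begin{proof}[Proof of Theorem \ref{logconcave}]
Let $m(t):=\|u(t)\|_{L^\infty}$, let $x(t)$ be a point where it is attained, and let $L:=e^2M(u)/\inf_tm(t)^2$. Since $u(t)$ is single-humped and has mass $M(u)$, we must have $|u(t,x(t)\pm L)|\leq m(t)/e$. By log-concavity,
$$|u(t,x)|\lesssim e^{-|x-x(t)|/L}.$$
The centre of mass of $u$ is therefore within $O(1)$ of $x(t)$. By conservation of momentum, it is an affine function of $t$. After a Galilean transformation, $u$ is thus exponentially localised. It obeys (A), so Theorem \ref{power} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{near}]
We may take $\eps\leq1/2$, so that $|u|\sim e^{-\sqrt\omega|x|}$ with constants independent of $\eps$. By Lemma \ref{regular}(ii), the third $x$-derivative of $\log(|u|/Q_\omega)$ is $O(1)$. The function itself is $O(\eps)$, so by interpolation its first two derivatives are $O(\eps^{1/3})$.

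For $Q_\omega$ we have $k_x=c(Q_\omega^2)>0$ and $k^2\to\omega$ at infinity, so $k_x+4k^2$ has a positive lower bound. If $\eps$ is small, the same is true for $u$. By \eqref{convex}, $u$ obeys (A), and Theorem \ref{power} applies.
\end{proof}

\section{Periodic solutions}\label{breather-sec}

We now prove Corollary \ref{breather}. The solution is recurrent, so by Theorem \ref{general} it suffices to show that it is exponentially localised. We may assume that $u\neq0$, and by reflection we need only consider $x\to+\infty$.

Let $A(x):=\sup_t|u(t,x)|$. The orbit is compact up to phases, so the maxima of $|u(t)|$ stay in a bounded set. As $u(t)$ is single-humped, for large $x$ we have
\begin{equation}\label{Adecay}
xA(x)^2\leq2\sup_t\int_{x/2}^x|u(t,y)|^2\ dy=o(1).
\end{equation}

Expand $u=\sum_{\tau\in\Gamma}u_\tau(x)e^{i\tau t}$, where $\Gamma:=(\alpha+2\pi\Z)/T$. Expand $F(u)$ in the same way, so that $u_\tau''=\tau u_\tau+F_\tau$. Set $u_0:=0$ if $0\notin\Gamma$, and define
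$$n(x):=\Big(\sum_{\tau\neq0}|u_\tau(x)|^2\Big)^{1/2}\in L^2(\R),\qquad\gamma:=\min_{\tau\in\Gamma\setminus\{0\}}|\tau|^{1/2}.$$
Since $p\geq3$, we have $|F(u)-F(u_0)|\lesssim A^2|u-u_0|$. As $F(u_0)$ does not depend on $t$, it follows that
$$\Big(\sum_{\tau\neq0}|F_\tau|^2\Big)^{1/2}\lesssim A^2n.$$
In particular these $F_\tau$ are integrable at $+\infty$.

Use the kernel $-e^{-\sqrt\tau|x-y|}/2\sqrt\tau$ when $\tau>0$. When $\tau<0$, solve from $+\infty$, where $u_\tau$ tends to zero. By Minkowski's inequality,
$$n(x)\lesssim\int_\R e^{-\gamma|x-y|}A^2n(y)\ dy+\int_x^\infty A^2n(y)\ dy\quad\hbox{ for }x\geq0.$$
Multiply by the non-decreasing weight $W(x):=e^{\gamma\min(x,L)/2}$, and take the norm in $L^2(R,\infty)$. By the Young and Hardy inequalities,
$$\|Wn\|_{L^2(R,\infty)}\leq C_R+C\Big(\sup_{x\geq R}xA(x)^2\Big)\|Wn\|_{L^2(R,\infty)},$$
uniformly in $L$. By \eqref{Adecay} the last term can be absorbed when $R$ is large. Letting $L\to\infty$, we get $e^{\gamma x/2}n\in L^2(0,\infty)$.

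If $0\in\Gamma$, then $u_0\in H^2$ solves $u_0''=F(u_0)+r$ with $|r|\lesssim n$. The quantity $|u_0'|^2-G(|u_0|^2)$ tends to zero at infinity and has derivative $2\Re(\overline{u_0'}r)$, so it decays exponentially. Since $G\leq0$, the same is true of $u_0'$, and hence of $u_0$.

Let $\varphi$ be a smooth function which vanishes on $(-\infty,0]$ and equals $1$ on $[1,+\infty)$, and let
$$m_R(t):=\int\varphi(x-R)^2|u(t,x)|^2\ dx.$$
We have shown that $\int_0^Tm_R\ dt$ decays exponentially in $R$. By local conservation of mass, $|m_R'|\lesssim m_R^{1/2}$, so $\sup_tm_R$ decays exponentially too. By the inequality in \eqref{Adecay}, so does $A$. This proves Corollary \ref{breather}.

\appendix

\section{Multiplier estimates}\label{mult-app}

By Cauchy--Schwarz and Plancherel, the kernel of a multiplier $m(D)$ has $L^1$ norm $\lesssim\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}$. Thus
\begin{equation}\label{carlson}
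\|m(D)\|\lesssim\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}.
\end{equation}
When $m(D)$ acts on functions with spectrum in a compact interval $J$, we may first multiply $m$ by any cutoff which equals $1$ near $J$. If $J\subset(0,+\infty)$, then cutting off at distance $\sim1/\langle\xi\rangle$ from $J$ shows that, on such functions,
\begin{equation}\label{expbound}
\|e^{\xi\sqrt D}\|\lesssim\langle\xi\rangle\max_{\tau\in J}|e^{\xi\sqrt\tau}|\quad\hbox{ for all }\xi\in\C.
\end{equation}

\begin{lemma}[Band-limited evanescent waves]\label{band}
Let $0<\kappa<\kappa_1$, and let $b$ be bounded with spectrum in $[\kappa^2,\kappa_1^2]$. Then $U(t,x):=(e^{-x\sqrt D}b)(t)$ extends to an entire function $U(z,\xi)$ of exponential type. The function $V(z,\xi):=e^{\kappa\xi-i\kappa^2z}U(z,\xi)$ obeys the following bounds.
\begin{itemize}
\item[(a)] $|V(z,\xi)|\lesssim1+|\xi|+|\Im z|$ when $\Re\xi\geq0$ and $\Im z\geq-\Re\xi/2\kappa_1$.
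\item[(b)] $|V(t,x)|\lesssim1$ and $|V_t|+|V_x|+|V_{tx}|\lesssim\langle x\rangle^{-1}$ for $t\in\R$ and $x\geq0$.
\item[(c)] $V(t,x_1+x)=V(t+ix/2\kappa,x_1)+O(1/x)$ for $t\in\R$, $x_1\geq0$ and $x\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\tilde b:=e^{-i\kappa^2t}b$ has spectrum in $J:=[0,\kappa_1^2-\kappa^2]$. Let $\gamma(\nu):=\sqrt{\kappa^2+\nu}-\kappa$, so that $\gamma(\nu)\geq\nu/2\kappa_1$ on $J$. We have
$$V(z,\xi)=(m(D)\tilde b)(\Re z),\qquad m(\nu):=e^{-\nu\Im z-\xi\gamma(\nu)}.$$
Let $K:=1+|\xi|+|\Im z|$, and cut off $m$ at distance $\sim1/K$ from $J$. Then \eqref{carlson} gives $|V|\lesssim K\max_J|m|$. This proves (a) and the claim about exponential type.

For (b) and (c) we may take $x\geq1$. The relevant multipliers are $e^{-x\gamma}$, its products with $\nu$, $\gamma$ and $\nu\gamma$, and $e^{-x\gamma}-e^{-x\nu/2\kappa}$; the last one acts on $V(\cdot,x_1)$. Cut these off at distance $\sim1/x$ from $J$. Since $\gamma(\nu)=\nu/2\kappa+O(\nu^2)$, they obey
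$$|m|+x^{-1}|m'|\lesssim x^{-j}e^{-\eta x|\nu|}$$
for some $\eta>0$, with $j=0$ for the first multiplier and $j=1$ for the others. By \eqref{carlson} their norms are $O(x^{-j})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} M. A. Alejo, A. J. Corcho, \emph{On the nonexistence of NLS breathers}, arXiv:2408.09862.

\bibitem{cds} R. Carles, R. Danchin, J.-C. Saut, \emph{Madelung, Gross--Pitaevskii and Korteweg}, Nonlinearity \textbf{25} (2012).

\bibitem{caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes \textbf{10}, Amer. Math. Soc., 2003.

\bibitem{cgnt} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007).

\bibitem{comech} A. Comech, \emph{On solutions with compact spectrum to nonlinear Klein--Gordon and Schr\"odinger equations}, arXiv:2109.02187.

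\bibitem{cm1} S. Cuccagna, M. Maeda, \emph{The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$}, arXiv:2404.14287.

\bibitem{cm2} S. Cuccagna, M. Maeda, \emph{On the asymptotic stability of ground states of the pure power NLS on the line at 3rd and 4th order Fermi Golden Rule}, arXiv:2405.11763.

\bibitem{dr} T. Duyckaerts, S. Roudenko, \emph{Threshold solutions for the focusing 3D cubic Schr\"odinger equation}, Rev. Mat. Iberoam. \textbf{26} (2010).

\bibitem{hjw} A. Hassell, Q. Jia, X. Wu, \emph{Scattering in spacetime cones for the nonlinear Schr\"odinger equation}, arXiv:2610.29265.

\bibitem{hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{jia} Q. Jia, \emph{Scattering for the focusing $H^{1/2}$-critical nonlinear Schr\"odinger equation with large data}, arXiv:2608.20072.

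\bibitem{krs} C. Kenig, A. Ruiz, C. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987).

\bibitem{kk} A. I. Komech, A. A. Komech, \emph{Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field}, Arch. Ration. Mech. Anal. \textbf{185} (2007).

\bibitem{koosis} P. Koosis, \emph{Introduction to $H_p$ spaces}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{martel1} Y. Martel, \emph{Asymptotic stability of solitary waves for the 1D cubic-quintic Schr\"odinger equation with no internal mode}, Probab. Math. Phys. \textbf{3} (2022).

\bibitem{martel2} Y. Martel, \emph{Asymptotic stability of small standing solitary waves of the one-dimensional cubic-quintic Schr\"odinger equation}, Invent. Math. \textbf{237} (2024).

\bibitem{mm} Y. Martel, F. Merle, \emph{A Liouville theorem for the critical generalized Korteweg--de Vries equation}, J. Math. Pures Appl. \textbf{79} (2000).

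\bibitem{ns} K. Nakanishi, W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations \textbf{44} (2012).

\bibitem{ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem{rialland} G. Rialland, \emph{Asymptotic stability of solitons for near-cubic NLS equation with an internal mode}, arXiv:2404.13980.

\bibitem{sy} J. Satsuma, N. Yajima, \emph{Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media}, Progr. Theoret. Phys. Suppl. \textbf{55} (1974).

\bibitem{soffer} A. Soffer, \emph{Soliton dynamics and scattering}, Proceedings of the International Congress of Mathematicians (Madrid, 2006), Vol. III.

\bibitem{nagy} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) \textbf{10} (1941).

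\bibitem{tao-radial} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. \textbf{1} (2004).

\bibitem{tao-attractor} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007).

\bibitem{titchmarsh} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.

\end{thebibliography}

\end{document}
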